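\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\eHK{e_{\rm HK}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Limits of Hilbert-Kunz multiplicities under reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the Hilbert-Kunz multiplicities of the reductions modulo $p$ of an $m$-primary ideal converge as $p\rightarrow\infty$, at every point of a variety of any dimension which is swept out by a one parameter family of linear spaces. For arbitrary varieties we do not prove convergence. We show that it would follow from a bound, depending only on the dimension, for the oscillation of Frobenius thresholds of vector bundles.
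\end{abstract}

\maketitle

\section{Introduction} Monsky \cite{Mo} has proven that if $I$ is an $m_R$-primary ideal in a $d$-dimensional local ring $R$ of characteristic $p$, then the Hilbert-Kunz multiplicity
$$
\eHK(I)=\lim_{e\rightarrow\infty}\frac{\ell_R(R/I^{[p^e]})}{p^{ed}}
$$
exists. If $I$ is instead an ideal in a local ring of a complex variety, with reductions $I_p$ modulo $p$, one may ask whether
\begin{equation}\label{I1}
\lim_{p\rightarrow\infty}\eHK(I_p)
\end{equation}
exists. The precise meaning of (\ref{I1}) is given in Section \ref{SecNot}.

The limit is known to exist for homogeneous ideals in two dimensional standard graded domains (Trivedi \cite{T1}), for diagonal hypersurfaces (Gessel and Monsky \cite{GM}), and for monomial ideals in toric rings, where the multiplicity does not depend on $p$ (Watanabe \cite{W}). Further hypersurfaces, including all simple singularities, are treated by Meng \cite{Me} and Castillo-Rey \cite{CR}. The general question is open, even for hypersurfaces \cite{CR}. The corresponding question for the $F$-signature is discussed by Liu and Pande \cite{LP}.

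We do not settle the general question. We settle it for all ideals on the following class of varieties, and we give a reduction of the general case.

\begin{Theorem}(Theorem \ref{TheoremScroll})\label{TheoremI1} Suppose that $\mathcal E$ is a vector bundle of rank $d\ge 2$ on a nonsingular complex projective curve, and that $Z$ is a $d$-dimensional projective variety with a surjective morphism $\PP(\mathcal E)\rightarrow Z$. Then the limit (\ref{I1}) exists for every closed point $z\in Z$ and every $m_z$-primary ideal $I\subset\mathcal O_{Z,z}$.
\end{Theorem}

The bundle is not assumed to be split or semistable, $Z$ need not have a torus action, and $I$ need not be homogeneous. The class is closed under taking cones, and it contains the dual variety and the osculating developables of every projective curve (Section \ref{SecApp}). Trivedi's theorem is the case of a homogeneous ideal at the vertex of the cone over a curve.

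\subsection{Limits on arbitrary varieties} An {\it alteration of $\PP^d$} will mean a normal projective variety $Y$ with a surjective generically finite morphism to $\PP^d$. Let $H$ be the pullback of $\mathcal O(1)$. For a nonzero vector bundle $V$ on $Y$, in characteristic $p$, define
\begin{equation}\label{I2}
\tau(V)=\inf\left\{\frac mq\mid q=p^e\mbox{ and }H^0(Y,F^{e*}V\otimes H^m)\ne 0\right\}.
\end{equation}
This number records only the degree in which sections first appear. It is an analog of the $F$-threshold, which Trivedi and Watanabe \cite{TW} relate to the support of the Hilbert-Kunz density function of \cite{T2}. We show that a coarse estimate on these numbers would control all multiplicities.

\begin{Theorem}(Theorem \ref{TheoremEquiv} and Corollary \ref{CorHK})\label{TheoremI2} Fix $d\ge 2$. Suppose that there is a constant $\gamma_d$ such that
\begin{equation}\label{I3}
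\limsup_{p\rightarrow\infty}\tau(V_p)-\liminf_{p\rightarrow\infty}\tau(V_p)\le\gamma_d
\end{equation}
for every nonzero vector bundle $V$ on every alteration of $\PP^d_{\CC}$. Then (\ref{I1}) exists for all $m$-primary ideals at closed points of $d$-dimensional complex varieties, and for all homogeneous $m$-primary ideals in $(d+1)$-dimensional standard graded complex domains.
\end{Theorem}

The bound (\ref{I3}) is necessary as well as sufficient for the normalized dimensions of sections of Frobenius pullbacks of all vector bundles to converge. We have not been able to prove (\ref{I3}). Theorem \ref{TheoremI1} does not depend on it.

\subsection{The method} We first express $\eHK(I)$ through the dimension of a single graded piece of a syzygy module. Syzygies are used for this purpose by Brenner \cite{B} and Trivedi \cite{T1}. On $\PP(\mathcal E)$ this graded piece is the space of sections of a vector bundle on the curve, whose rank grows like $q^{d-1}$. The usual estimates on the instability of Frobenius pullbacks depend on the rank, so they cannot be applied directly.

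If $\mathcal E$ is a sum of line bundles, then the monomial decomposition of Frobenius, familiar from the toric case \cite{W}, \cite{Th}, breaks this large bundle into twists of the Frobenius pullbacks of $d$ fixed bundles. In general $\mathcal E$ does not split on any finite cover. However, on a suitable cover it contains a sum of line bundles whose colength is an arbitrarily small fraction of the degree of the cover. This is the absolute Siegel lemma of Roy and Thunder \cite{RT} for function fields. Line subbundles on covers have been used in the related setting of dagger closure by Brenner and St\"abler \cite{BS}. The error made in passing to the split subsheaf is bounded by a determinant, so the bound is independent of $p$.

For Theorem \ref{TheoremI2}, we impose vanishing conditions of small order at generic points until no sections remain. The number of points needed measures the dimension of the space of sections. The absence of remaining sections is a statement about the threshold of one of finitely many vector bundles which are defined in characteristic zero.

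\section{Notation and conventions}\label{SecNot} A variety is integral, and $\PP(\mathcal E)={\rm Proj}(\Sym\mathcal E)$. In characteristic $p$, $q=p^e$ denotes a power of $p$, and $V^{(q)}=F^{e*}V$ is the pullback of $V$ by the $e$-th iterate of the absolute Frobenius morphism. The largest and smallest Harder-Narasimhan slopes of a vector bundle on a curve are denoted by $\mu_{\max}$ and $\mu_{\min}$.

Suppose that finitely many complex varieties, sheaves and morphisms are given. A {\it model} is a finitely generated subring $A\subset\CC$, together with a descent of the data to $A$. A {\it generic reduction} is a homomorphism $A\rightarrow k$ to an algebraically closed field of characteristic $p>0$, whose kernel is a minimal prime of $pA$. We indicate base change to $k$ by a subscript.

An invariant $\lambda_k$ of the reductions {\it converges} if there exists $\lambda\in\RR$ with the following property: for every $\epsilon>0$, we have $|\lambda_k-\lambda|<\epsilon$ for all generic reductions of sufficiently large characteristic. This is the meaning of (\ref{I1}), and $\limsup$ and $\liminf$ are understood in the same way. If the data are defined over a number field, then reduction modulo any prime is generic, and we have the usual notion of limit. Our invariants are unchanged by extension of $k$.

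A nonzero $a\in A$ lies in only finitely many height one primes, so it has nonzero image in every generic reduction with $p\gg0$. Thus a property which holds on a nonempty open subset of ${\rm Spec}(A)$ holds for all generic reductions with $p\gg0$. We use this without comment for integrality, normality, separability, degrees, exactness of sequences and semistability.

Suppose that $A\subset A'$ are models. By generic freeness, $A_a\rightarrow A'_a$ is faithfully flat for some $a\ne0$. Hence for $p\gg0$, generic reductions of $A'$ restrict to generic reductions of $A$, and every generic reduction of $A$ is obtained in this way after extending $k$. We may therefore enlarge a model finitely many times without changing $\limsup$ or $\liminf$.

\section{Vector bundles on curves}\label{SecCurve}

The following lemma is a form of the theorem of Roy and Thunder \cite{RT}. We include a proof. The use of movable curves to produce points of small height follows Balla\"y \cite{Ba}.

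\begin{Lemma}\label{LemmaSplit} Suppose that $\mathcal E$ is a vector bundle of rank $d$ on a nonsingular complex projective curve $C$, and $\epsilon>0$. Then there exist a finite morphism $\pi:C'\rightarrow C$ of nonsingular projective curves and an inclusion $\mathcal L_1\oplus\cdots\oplus\mathcal L_d\subset\pi^*\mathcal E$, where the $\mathcal L_i$ are line bundles, whose cokernel has length at most $\epsilon\deg\pi$.
\end{Lemma}

\begin{proof} Let $K=\CC(C)$ and let $\mathcal G$ be a vector bundle on $C$. A line in $\mathcal G\otimes\overline K$ determines a line subbundle of the pullback of $\mathcal G$ to some finite cover. Call its degree, divided by the degree of the cover, the {\it slope} of the line. This is independent of the cover. We first show that if $t<\mu_{\min}(\mathcal G)$ and $U$ is a proper subspace of $\mathcal G\otimes\overline K$, then there is a line of slope $>t$ which is not in $U$.

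Let $P=\PP(\mathcal G^{\vee})$. Let $\xi$ be the class of $\mathcal O_P(1)$ and $f$ be the class of a fiber. Suppose that $\xi+tf$ is pseudoeffective. Since $\xi+uf$ is ample for $u\gg0$, the class $\xi+t'f$ is big for a rational $t'$ with $t<t'<\mu_{\min}(\mathcal G)$. Thus $\Sym^m(\mathcal G^{\vee})\otimes\mathcal N$ has a nonzero section for some $m>0$ and some line bundle $\mathcal N$ of degree $mt'$. In characteristic zero this bundle has $\mu_{\max}=m(t'-\mu_{\min}(\mathcal G))<0$, a contradiction.

By Theorem 2.2 \cite{BDPP}, a class which is not pseudoeffective has negative degree on the image of a complete intersection curve of very ample divisors on some birational model of $P$. Taking the divisors to be general, we obtain an integral curve $\Gamma\subset P$ with $(\xi+tf)\cdot\Gamma<0$, which is not contained in the proper closed subset of $P$ determined by $U$. Since $\xi$ is relatively ample, $\Gamma$ dominates $C$. The restriction of $\mathcal O_P(-1)$ to the normalization of $\Gamma$ gives a line of slope $-(\xi\cdot\Gamma)/(f\cdot\Gamma)>t$ which is not in $U$.

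Now let $\mathcal E_1\subset\cdots\subset\mathcal E_s=\mathcal E$ be the Harder-Narasimhan filtration, with slopes $\mu_1>\cdots>\mu_s$, so that $\mu_{\min}(\mathcal E_l)=\mu_l$. We choose $d$ lines successively. If $\rank\mathcal E_{l-1}<i\le\rank\mathcal E_l$, choose the $i$-th line in $\mathcal E_l\otimes\overline K$, of slope $>\mu_l-\epsilon/d$ and outside the span of the previous lines. Let $\pi:C'\rightarrow C$ be a cover on which all of the lines are defined, and let $\mathcal L_i$ be the associated line subbundles. Then $\bigoplus\mathcal L_i\rightarrow\pi^*\mathcal E$ is injective, and its cokernel has length
$$
\deg\pi^*\mathcal E-\sum\deg\mathcal L_i\le\epsilon\deg\pi.
$$
\end{proof}

We use the following result of Shepherd-Barron \cite{SB} and Langer (Corollary 2.5 \cite{La}). Suppose that $\mathcal G$ is a semistable bundle of slope $\mu$ on a nonsingular projective curve in characteristic $p$. Then there is a constant $\kappa$, depending only on the rank and the genus, such that for all $q$,
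\begin{equation}\label{eqSB}
q\mu-\kappa\frac qp\le\mu_{\min}(\mathcal G^{(q)})\le\mu_{\max}(\mathcal G^{(q)})\le q\mu+\kappa\frac qp.
\end{equation}
The next lemma is essentially the estimate underlying \cite{T1}.

\begin{Lemma}\label{LemmaCurve} Suppose that $\mathcal W$ is a vector bundle on a nonsingular complex projective curve $C$, whose Harder-Narasimhan quotients have ranks $r_l$ and slopes $\mu_l$. Let
$$
\Phi_{\mathcal W}(t)=\sum_lr_l\max\{0,\mu_l+t\}.
$$
Then there is a constant $\beta$ such that for all generic reductions with $p\gg0$, all $q\ge p$ and all line bundles $\mathcal N$ on $C_k$,
$$
\left|h^0(C_k,\mathcal W_k^{(q)}\otimes\mathcal N)-q\,\Phi_{\mathcal W}\!\left(\frac{\deg\mathcal N}{q}\right)\right|\le\beta\frac qp.
$$
\end{Lemma}

\begin{proof} For $p\gg0$ the Harder-Narasimhan quotients remain semistable. Thus $\mathcal W_k^{(q)}\otimes\mathcal N$ has a filtration whose quotients have ranks $r_l$ and decreasing slopes $\nu_l=q\mu_l+\deg\mathcal N$. By (\ref{eqSB}), the $l$-th quotient has $\mu_{\max}\le\nu_l+\kappa q/p$.

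Every vector bundle $\mathcal G$ satisfies
$$
h^0(\mathcal G)\le\rank(\mathcal G)(\max\{0,\mu_{\max}(\mathcal G)\}+1),
$$
as we see by twisting down by points until $\mu_{\max}$ is negative. Summing over the quotients gives the upper bound.

For the lower bound, apply Riemann-Roch to the step of the filtration formed from the quotients with $\nu_l>0$. It has at least $\sum_{\nu_l>0}r_l(\nu_l+1-g)$ independent sections, where $g$ is the genus. In both bounds the constant terms are absorbed, since $q/p\ge1$.
\end{proof}

\section{Lengths and syzygies}\label{SecSyz}

Suppose that $Z\subset\PP^N$ is a $d$-dimensional projective variety over an algebraically closed field $k$, with homogeneous coordinate ring $R=k[x_0,\ldots,x_N]/I_Z$. Let $z=(1:0:\cdots:0)\in Z$, and let $I\subset\mathcal O_{Z,z}$ be $m_z$-primary. Choose $L$ so large that $I_Z$ is generated in degrees $\le L$, $m_z^L\subset I$, and $I$ is generated by polynomials of degree $\le L$ in the $x_i/x_0$. Then there are forms $g_1,\ldots,g_r$ of degree $L$, including $x_1^L,\ldots,x_N^L$, such that the $g_i/x_0^L$ generate $I$. Set
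$$
b=(N+1)L\quad\mbox{and}\quad c=NL.
$$
When these choices are made over $\CC$, they remain valid in generic reductions with $p\gg0$.

\begin{Proposition}\label{PropSyz} Suppose that $k$ has characteristic $p>0$, and that $\psi:Y\rightarrow Z$ is a surjective generically finite morphism of projective varieties. Let
$$
s_q=\dim_k\left\{(u_1,\ldots,u_r)\in H^0(Y,\psi^*\mathcal O(cq))^r\mid\sum u_ig_i^q=0\right\}.
$$
Then $\lim_{q\rightarrow\infty}s_q/q^d$ exists, and
\begin{equation}\label{eqHK}
\eHK(I)=\frac{\deg Z}{d!}(b^d-rc^d)+\frac{1}{\deg\psi}\lim_{q\rightarrow\infty}\frac{s_q}{q^d}.
\end{equation}
\end{Proposition}

\begin{proof} Let $T=R/(g_1^q,\ldots,g_r^q)$. The ring $k[x_0,\ldots,x_N]/(x_1^{Lq},\ldots,x_N^{Lq})$ is a free $k[x_0]$-module with a basis in degrees $\le NLq$. $T$ is its quotient by a $k[x_0]$-submodule generated in degrees $\le bq$. Thus $T$ is a direct sum of graded cyclic $k[x_0]$-modules whose generators and relations have degree $\le bq$, so $\dim_kT_{bq}$ is the rank of $T$ over $k[x_0]$. This rank is
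$$
\dim_kT/(x_0-1)T=\ell(\mathcal O_{Z,z}/I^{[q]}),
$$
since $z$ is the only common zero of the $g_i$.

For a graded $R$-module $M$, let $s(M)$ be the dimension of the kernel of the map $M_{cq}^r\rightarrow M_{bq}$ given by the $g_i^q$. We have shown that
\begin{equation}\label{eqlen}
\ell(\mathcal O_{Z,z}/I^{[q]})=\dim_kR_{bq}-r\dim_kR_{cq}+s(R).
\end{equation}
If $M\subset M'$ are finitely generated graded modules of the same rank, then
\begin{equation}\label{eqcomp}
0\le s(M')-s(M)\le r\dim_k(M'/M)_{cq}=O(q^{d-1}).
\end{equation}
The module $R'=\bigoplus_{m\ge0}H^0(Y,\psi^*\mathcal O(m))$ is finitely generated of rank $n=\deg\psi$. For $u\gg0$, $R(-u)^n$ embeds in both $R'$ and $R^n$. Hence $s_q=s(R')=ns(R)+O(q^{d-1})$ by (\ref{eqcomp}). The proposition follows on dividing (\ref{eqlen}) by $q^d$ and applying Monsky's theorem.
\end{proof}

\section{Limits on projective bundles over curves and their images}\label{SecScroll}

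\begin{Theorem}\label{TheoremScroll} Suppose that $\mathcal E$ is a vector bundle of rank $d\ge2$ on a nonsingular complex projective curve $C$, and that $Z$ is a $d$-dimensional projective variety with a surjective morphism $\psi:\PP(\mathcal E)\rightarrow Z$. Let $z\in Z$ be a closed point and $I\subset\mathcal O_{Z,z}$ be an $m_z$-primary ideal. Then $\eHK(I_k)$ converges.
\end{Theorem}

\begin{proof} Choose an embedding of $Z$ and $g_1,\ldots,g_r,L,b,c$ as in Section \ref{SecSyz}. The line bundle $\psi^*\mathcal O(1)$ is big, so it is the tensor product of $\mathcal O_{\PP(\mathcal E)}(a)$, for some $a\ge1$, with a line bundle from $C$. The latter becomes an $a$-th power on a finite cover of $C$. Replacing $C$ with this cover and twisting $\mathcal E$, we may assume that
\begin{equation}\label{eqa}
\psi^*\mathcal O(1)=\mathcal O_{\PP(\mathcal E)}(a).
\end{equation}
Then $g_i\in H^0(C,\Sym^{aL}\mathcal E)$. Let $h=ac$. We have that $h\ge N\ge d$.

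Fix $\epsilon>0$. Let $\pi:C'\rightarrow C$ and
$$
\mathcal F=\mathcal L_1\oplus\cdots\oplus\mathcal L_d\subset\mathcal E'=\pi^*\mathcal E
$$
be as in Lemma \ref{LemmaSplit}. For $m\ge0$, define a vector bundle on $C'$ by
$$
\mathcal W_m={\rm Kernel}\left((\Sym^m\mathcal F)^r\xrightarrow{(g_1,\ldots,g_r)}\Sym^{m+aL}\mathcal E'\right).
$$
Enlarge the model to include $C'$, $\mathcal F\subset\mathcal E'$ and $\mathcal W_0,\ldots,\mathcal W_h$.

Consider a generic reduction with $p\gg0$. We omit the subscript $k$ from $C'$ and its sheaves. Let $\mathcal K_q$ and $\mathcal K'_q$ be the kernels of the maps
$$
(\Sym^{hq}\mathcal F)^r\rightarrow\Sym^{(h+aL)q}\mathcal E'\quad\mbox{and}\quad(\Sym^{hq}\mathcal E')^r\rightarrow\Sym^{(h+aL)q}\mathcal E'
$$
given by $(g_1^q,\ldots,g_r^q)$. For the morphism $\PP(\mathcal E')\rightarrow Z$, which has degree $\deg\pi\deg\psi$, the number $s_q$ of Proposition \ref{PropSyz} is $h^0(C',\mathcal K'_q)$.

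We first compare $\mathcal K_q$ with $\mathcal K_q'$. The quotient $\mathcal K'_q/\mathcal K_q$ embeds in $(\Sym^{hq}\mathcal E'/\Sym^{hq}\mathcal F)^r$. A bundle $\mathcal G$ of rank $d$ satisfies $\deg\Sym^m\mathcal G=\binom{m+d-1}{d}\deg\mathcal G$. Hence
\begin{equation}\label{eqerror}
0\le s_q-h^0(C',\mathcal K_q)\le r\binom{hq+d-1}{d}\epsilon\deg\pi.
\end{equation}

We now compute $h^0(C',\mathcal K_q)$. For $\alpha\in\ZZ^d$, write $\mathcal L^{\alpha}=\bigotimes\mathcal L_i^{\alpha_i}$. For $0\le j\le d-1$, let
$$
P_j(q)=\{\alpha\in\ZZ^d\mid0\le\alpha_i<q\mbox{ for all $i$ and }\alpha_1+\cdots+\alpha_d=jq\}.
$$
Sorting monomials by their exponents modulo $q$, we have
$$
\Sym^{hq}\mathcal F=\bigoplus_{j=0}^{d-1}\bigoplus_{\alpha\in P_j(q)}\mathcal L^{\alpha}\otimes(\Sym^{h-j}\mathcal F)^{(q)}.
$$
Let $y_i$ generate $\mathcal L_i$ at the generic point of $C'$. There both $\Sym\mathcal F$ and $\Sym\mathcal E'$ are the polynomial ring $k(C')[y_1,\ldots,y_d]$, and $g_i^q\in k(C')[y_1^q,\ldots,y_d^q]$. Thus multiplication by $g_i^q$ preserves exponents modulo $q$. On the summand indexed by $\alpha$, it is the Frobenius pullback of multiplication by $g_i$, tensored with $\mathcal L^{\alpha}$. The subbundle $\mathcal K_q$ is determined by its generic fiber, and Frobenius is flat on $C'$, so
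\begin{equation}\label{eqdecomp}
\mathcal K_q=\bigoplus_{j=0}^{d-1}\bigoplus_{\alpha\in P_j(q)}\mathcal L^{\alpha}\otimes\mathcal W_{h-j}^{(q)}.
\end{equation}
There are $q^{d-1}$ summands, since $\alpha_1,\ldots,\alpha_{d-1}$ determine $\alpha_d$. Apply Lemma \ref{LemmaCurve} to each of them. We obtain a constant $\beta$, independent of the reduction and of $q\ge p$, such that
\begin{equation}\label{eqsum}
\left|\frac{h^0(C',\mathcal K_q)}{q^d}-\frac{1}{q^{d-1}}\sum_{j=0}^{d-1}\sum_{\alpha\in P_j(q)}\Phi_{\mathcal W_{h-j}}\left(\sum_i\frac{\alpha_i}{q}\deg\mathcal L_i\right)\right|\le\frac{\beta}{p}.
\end{equation}
Here the functions $\Phi$ are those of the complex bundles.

Let $\Delta_j=\{t\in[0,1]^d\mid t_1+\cdots+t_d=j\}$, with the measure $dt_1\cdots dt_{d-1}$. The second term in (\ref{eqsum}) is a Riemann sum. As $q\rightarrow\infty$ it tends to
$$
\Lambda=\sum_{j=1}^{d-1}\int_{\Delta_j}\Phi_{\mathcal W_{h-j}}\left(\sum_it_i\deg\mathcal L_i\right)dt_1\cdots dt_{d-1},
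$$
which does not depend on the reduction. Let
$$
\lambda_{\epsilon}=\frac{\deg Z}{d!}(b^d-rc^d)+\frac{\Lambda}{\deg\pi\deg\psi}.
$$
From (\ref{eqHK}), (\ref{eqerror}) and (\ref{eqsum}), we have that
$$
|\eHK(I_k)-\lambda_{\epsilon}|\le\frac{rh^d}{d!}\epsilon+\frac{\beta}{p}
$$
for all generic reductions with $p\gg0$. Thus
$$
\limsup\eHK(I_k)-\liminf\eHK(I_k)\le\frac{2rh^d}{d!}\epsilon.
$$
The left side is independent of the model, and $r$ and $h$ were fixed before $\epsilon$. The theorem follows.
\end{proof}

\section{Necessary and sufficient conditions for limits to exist on alterations}\label{SecNec}

Suppose that $V$ is a nonzero vector bundle on an alteration $Y$ of $\PP^d_{\CC}$. For a generic reduction and $t\in\RR$, let $h_k^+(t)$ and $h_k^-(t)$ be the limit superior and limit inferior as $q\rightarrow\infty$ of
$$
\frac{h^0(Y_k,V_k^{(q)}\otimes H^{\lfloor tq\rfloor})}{q^d}.
$$
We say that {\it the section function of $V$ converges} if for every $t$, $h_k^+(t)$ and $h_k^-(t)$ converge to the same number.

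Since $H$ is big, $V\otimes H^m$ has a nonzero section for $m\gg0$, and there is an injection
\begin{equation}\label{eqphi}
(\phi_1,\ldots,\phi_r):V\rightarrow(H^a)^{\oplus r}
\end{equation}
with all $\phi_i\ne0$, for some $a$ and $r$. Thus the numbers $\tau(V_k)$ of (\ref{I2}) are bounded for $p\gg0$.

\begin{Theorem}\label{TheoremEquiv} Let $d\ge1$. Then the following are equivalent:
\begin{enumerate}
\item[1)] The section function of every nonzero vector bundle on every alteration of $\PP^d_{\CC}$ converges.
\item[2)] $\tau(V_k)$ converges for every such vector bundle $V$.
\item[3)] There is a constant $\gamma_d$ such that $\limsup\tau(V_k)-\liminf\tau(V_k)\le\gamma_d$ for every such vector bundle $V$.
\end{enumerate}
\end{Theorem}

We require two lemmas.

\begin{Lemma}\label{LemmaLip} Given $V$ and $T>0$, there is a constant $\beta$ such that for all generic reductions with $p\gg0$, all $q\ge p$ and all $|u|\le Tq$,
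$$
h^0(V_k^{(q)}\otimes H^u)\le\beta q^d
$$
and
$$
0\le h^0(V_k^{(q)}\otimes H^u)-h^0(V_k^{(q)}\otimes H^{u-1})\le\beta q^{d-1}.
$$
\end{Lemma}

\begin{proof} Choose $D\in|H|$. Choose a very ample line bundle $B$ such that $B\otimes H$ and $B\otimes H^{-1}$ are globally generated and $V$ is a subbundle of some $B^{\oplus n}$. Let $S$ be $Y$ or $D$. Multiplying by sections which vanish at no associated point of $S_k$, we embed $(V_k^{(q)}\otimes H^u)|S_k$ in $(B^{q+|u|}|S_k)^{\oplus n}$. By generic flatness and Serre vanishing over the model, there is an $m_0$ such that $h^0(S_k,B^m)$ is the Hilbert polynomial of $S$ for all $m\ge m_0$ and all generic reductions with $p\gg0$. The first inequality follows by taking $S=Y$. The second follows by taking $S=D$ and using the restriction sequence.
\end{proof}

\begin{Lemma}\label{LemmaTrace} Suppose that $Y$ is an alteration of $\PP^d_k$, and that $\rho:Y'\rightarrow Y$ is a surjective, generically finite and separable morphism of projective varieties. Then there is an integer $u_0$ with the following property. If $G$ is a vector bundle on $Y$ and $\sigma$ is a nonzero section of $\rho^*G$, then there exists $\theta\in H^0(Y',\rho^*H^{u_0})$ such that ${\rm Tr}(\theta\sigma)$ is a nonzero section of $G\otimes H^{u_0}$.
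\end{Lemma}

\begin{proof} The field trace takes $\rho_*\mathcal O_{Y'}$ into $\mathcal O_Y$, since $Y$ is normal. As $H$ is big, we can choose $u_0$ so that $\rho_*\mathcal O_{Y'}\otimes H^{u_0}$ is generated by global sections at the generic point. The lemma follows from the nondegeneracy of the trace form.
\end{proof}

We now give the proof of Theorem \ref{TheoremEquiv}. It is immediate that 2) implies 3).

We show that 3) implies 2). Given $Y$, $V$ and $n\ge1$, base change $Y\rightarrow\PP^d$ by the morphism $\PP^d\rightarrow\PP^d$ which raises the coordinates to their $n$-th powers. Let $\rho:Y'\rightarrow Y$ be the normalization of a dominant component. Then $Y'$ is an alteration of the new copy of $\PP^d$, with $(H')^n=\rho^*H$. We have that
\begin{equation}\label{eqscale}
\tau(\rho^*V_k)=n\tau(V_k)
\end{equation}
for $p\gg0$. In fact, pulling back sections gives the inequality $\le$. Conversely, suppose that $\tau(\rho^*V_k)<nt$. Taking Frobenius powers of a section and multiplying by sections of $H'$, we obtain nonzero sections of $\rho^*(V_k^{(q)}\otimes H^{\lfloor tq\rfloor})$ for all $q\gg0$. By Lemma \ref{LemmaTrace}, $\tau(V_k)\le t+u_0/q$ for these $q$, so $\tau(V_k)\le t$. Now 3) and (\ref{eqscale}) give
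$$
\limsup\tau(V_k)-\liminf\tau(V_k)\le\gamma_d/n
$$
for every $n$.

We show that 1) implies 2). If $t<\tau(V_k)$, then $h_k^+(t)=0$. If $\tau(V_k)<t-\epsilon$, then $h_k^-(t)\ge\epsilon^d/d!$, as we see by multiplying Frobenius powers of a section by forms on $\PP^d$. If $\tau(V_k)$ does not converge, choose $t$ and $\epsilon>0$ with
$$
\liminf\tau(V_k)<t-\epsilon<t<\limsup\tau(V_k).
$$
Then the section function does not converge at $t$.

It remains to show that 2) implies 1). Fix $Y$, $V$, $t$ and an injection (\ref{eqphi}), with a model $A$. Let $\beta$ be the constant of Lemma \ref{LemmaLip} for $T=|t|+3$. Fix a positive integer $M$, and set $\delta=1/M$ and $n_0=\lfloor\beta\,d!\,M^d\rfloor+1$.

Choose points $z_1,\ldots,z_{n_0}\in Y(\CC)$ which are independent generic points over the quotient field of $A$. Enlarge the model so that it contains the coordinate ring $A_1$ of an affine open subset of $Y_A^{n_0}$, embedded in $\CC$ by means of these points. For $p\gg0$, a minimal prime of $pA_1$ is the generic point of the fiber over a minimal prime of $pA$. Thus in a generic reduction, the $z_j$ remain independent generic points over the subfield $k_0$ generated by the image of $A$. In particular, $Y_k\rightarrow\PP^d_k$ is \'etale at each $z_j$, and each $\phi_i$ is surjective there.

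Let $E_j$ be the exceptional divisors of the blow up of $Y$ at the $z_j$. Normalize this blow up in a finite field extension containing $M$-th roots of local equations of the $E_j$ on a finite affine cover. We obtain $\rho:Y'\rightarrow Y$ such that the pullback of $E_j$ is $ME'_j$ for a Cartier divisor $E'_j$. We regard $Y'$ as an alteration of $\PP^d$ by composition.

A {\it pattern} is a sequence $\iota=(i_1,\ldots,i_n)$ with $0\le n\le n_0$ and $1\le i_j\le r$. Define
$$
V^{\iota}={\rm Kernel}\left(\rho^*V\xrightarrow{(\phi_{i_1},\ldots,\phi_{i_n})}\bigoplus_{j=1}^n\rho^*H^a|E'_j\right).
$$
The $E'_j$ are disjoint and the map is surjective, so $V^{\iota}$ is a vector bundle. There are finitely many patterns, and we include all of the $V^{\iota}$ in the model.

Consider a generic reduction with $p\gg0$. For a section $\sigma$ of $V_k^{(q)}\otimes H^u$, write $\sigma_i=\phi_i^{(q)}(\sigma)$. Let
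$$
L^{\iota}(q,u)=\{\sigma\in H^0(Y_k,V_k^{(q)}\otimes H^u)\mid{\rm ord}_{z_j}(\sigma_{i_j})\ge\delta q\mbox{ for }1\le j\le n\}.
$$
The bundle $(V_k^{\iota})^{(q)}$ is the subsheaf of $\rho^*V_k^{(q)}$ on which the $i_j$-th component vanishes along $qE'_j$ for all $j$. Hence
\begin{equation}\label{eqA}
\mbox{if $s<\tau(V_k^{\iota})$, then $L^{\iota}(q,\lfloor sq\rfloor)=0$ for all $q$.}
\end{equation}
We also have that
\begin{equation}\label{eqB}
\mbox{if $s>\tau(V_k^{\iota})$, then $L^{\iota}(q,\lfloor sq\rfloor)\ne0$ for all $q\gg0$.}
\end{equation}
To see this, let $u_0$ be the constant of Lemma \ref{LemmaTrace}. Taking Frobenius powers, we find that $(V_k^{\iota})^{(q)}\otimes\rho^*H^{\lfloor sq\rfloor-u_0}$ has a nonzero section $\sigma$ for all $q\gg0$. Choose $\theta$ with ${\rm Tr}(\theta\sigma)\ne0$. Every extension of ${\rm ord}_{z_j}$ to $k(Y'_k)$ has value $\ge q/M$ on $\theta\sigma_{i_j}$. The trace is a sum of conjugates, so ${\rm Tr}(\theta\sigma_{i_j})$ has order $\ge\delta q$ at $z_j$. This proves (\ref{eqB}).

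Let $u=\lfloor tq\rfloor$ and $m=\lceil\delta q\rceil$, and let
$$
w_q=\dim_k\mathcal O_{Y_k,z_j}/m_{z_j}^m=\binom{m+d-1}{d}\ge\frac{(\delta q)^d}{d!}.
$$
We claim that for each $q\ge p$ there is a pattern $\iota$, of some length $n$, such that
\begin{equation}\label{eqgreedy}
nw_q\le h^0(V_k^{(q)}\otimes H^u)\quad\mbox{and}\quad L^{\iota}(q,u-m)=0.
\end{equation}
Starting with the empty pattern, suppose that we have found $\iota$ of length $n$ such that $L^{\iota}(q,u)$ has codimension exactly $nw_q$ in $H^0(V_k^{(q)}\otimes H^u)$. Then the first condition of (\ref{eqgreedy}) holds, so $n<n_0$ by Lemma \ref{LemmaLip}.

If $L^{\iota}(q,u-m)\ne0$, then it contains a nonzero $\sigma$ which is defined over $k_0(z_1,\ldots,z_n)$. Choose $i$ with $\sigma_i\ne0$. Since $z_{n+1}$ is generic over this field, $\sigma_i$ does not vanish at $z_{n+1}$. The products of $\sigma$ with forms of degree $m$ on $\PP^d$ lie in $L^{\iota}(q,u)$, and their $i$-th components surject onto $\mathcal O_{Y_k,z_{n+1}}/m_{z_{n+1}}^m$. Thus appending $i$ to $\iota$ increases the codimension by exactly $w_q$. The length stays below $n_0$, so the process terminates. This proves the claim.

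Choose a sequence of $q$ which computes $h_k^-(t)$, and along which the same pattern $\iota$ satisfies (\ref{eqgreedy}). By (\ref{eqgreedy}) and (\ref{eqB}),
\begin{equation}\label{eqfinal}
\frac{n\delta^d}{d!}\le h_k^-(t)\quad\mbox{and}\quad\tau(V_k^{\iota})\ge t-\delta.
\end{equation}
Now apply 2) to the finitely many bundles $V^{\iota}$. If $k$ and $k'$ are any two generic reductions of sufficiently large characteristics, and $\iota$ is the pattern of (\ref{eqfinal}) for $k$, then $\tau(V_{k'}^{\iota})>t-2\delta$. By (\ref{eqA}), over $k'$ we have $L^{\iota}(q',\lfloor(t-2\delta)q'\rfloor)=0$ for all powers $q'$ of the characteristic of $k'$. This subspace has codimension at most $nw_{q'}$, so
$$
h_{k'}^+(t-2\delta)\le\frac{n\delta^d}{d!}\le h_k^-(t).
$$
By Lemma \ref{LemmaLip}, $h_{k'}^+(t)\le h_k^-(t)+2\beta\delta$. Thus
$$
\limsup h_k^+(t)\le\liminf h_k^-(t)+2\beta/M.
$$
Since $\beta$ is independent of $M$, we obtain 1). This completes the proof of Theorem \ref{TheoremEquiv}.

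\begin{Corollary}\label{CorHK} Suppose that $d\ge2$ and that the equivalent conditions of Theorem \ref{TheoremEquiv} hold in dimension $d$. Then $\eHK(I_k)$ converges in each of the following cases:
\begin{enumerate}
\item[1)] $I$ is an $m_z$-primary ideal at a closed point $z$ of a $d$-dimensional complex variety.
\item[2)] $I$ is a homogeneous ideal of finite colength in a $(d+1)$-dimensional standard graded complex domain $R$.
\end{enumerate}
\end{Corollary}

\begin{proof} In case 1), we may assume that the variety $Z$ is projective, and we use the notation of Section \ref{SecSyz}. Let $Y$ be the normalized blow up of the ideal sheaf $\mathcal J$ generated by the $g_i$. A finite linear projection of $Z$ makes $Y$ an alteration of $\PP^d$. Let $V$ be the kernel of the surjection $\mathcal O_Y^r\rightarrow\mathcal J\mathcal O_Y\otimes H^L$. It is a vector bundle, and $s_q=h^0(V_k^{(q)}\otimes H^{cq})$. The conclusion follows from (\ref{eqHK}).

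In case 2), let $Y$ be the normalization of ${\rm Proj}(R)$, mapped to $\PP^d$ by a finite linear projection. Let $I$ be generated by forms of degrees $a_i$, and let $V$ be the kernel of the associated surjection $\bigoplus H^{-a_i}\rightarrow\mathcal O_Y$. Since $I$ contains a power of each variable, there is a constant $T$, independent of the reduction, such that $(R_k/I_k^{[q]})_m=0$ for $m\ge Tq$. By the argument of (\ref{eqcomp}), for a fixed reduction and $0\le m\le Tq$,
$$
\dim_k(R_k/I_k^{[q]})_m=\dim_k(R_k)_m-\sum_i\dim_k(R_k)_{m-a_iq}+h^0(V_k^{(q)}\otimes H^m)+O(q^{d-1}).
$$
Sum over $m$ and divide by $q^{d+1}$. The first two terms have a limit which is independent of the reduction. By Lemma \ref{LemmaLip}, the contribution of the third is approximated, uniformly in the reduction, by Riemann sums in $t=m/q$ for fixed partitions of $[0,T]$. Each of these sums converges, by 1) of Theorem \ref{TheoremEquiv}.
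\end{proof}

\section{Applications to limit multiplicities}\label{SecApp}

The results of this section are consequences of Theorem \ref{TheoremScroll}, and are unconditional.

\begin{Corollary}\label{CorCone} Suppose that $Z\subset\PP^N_{\CC}$ is a $d$-dimensional variety, $d\ge1$, which is the image of a $d$-dimensional projective bundle $\PP(\mathcal E)$ over a nonsingular projective curve. Let $R$ be the homogeneous coordinate ring of $Z$, with irrelevant ideal $m$. Then $\eHK(I_k)$ converges for every $m$-primary ideal $I\subset R$, whether or not $I$ is homogeneous.
\end{Corollary}

\begin{proof} We may assume that (\ref{eqa}) holds. (If $d=1$, take $\mathcal E$ to be the pullback of $\mathcal O(1)$.) Let $w$ be the section of $\mathcal O(1)$ on $\PP(\mathcal E\oplus\mathcal O_C)$ given by the second summand. The sections $x_0,\ldots,x_N,w^a$ of $\mathcal O(a)$ have no common zero, and they define a surjection onto the projective cone over $Z$. Apply Theorem \ref{TheoremScroll} at the vertex.
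\end{proof}

\begin{Corollary}\label{CorLinear} Suppose that $Z\subset\PP^N_{\CC}$ is a variety of dimension $d\ge2$ which is the closure of the union of a one parameter algebraic family of $(d-1)$-planes. Then the limit (\ref{I1}) exists for every ideal which is primary to the maximal ideal at a closed point of $Z$, or at the vertex of the affine cone over $Z$.
\end{Corollary}

\begin{proof} Let $C$ be the normalization of a complete curve in the Grassmannian whose planes sweep out $Z$, and let $\mathcal E$ be the pullback of the tautological quotient bundle. Then $\PP(\mathcal E)\rightarrow Z$ is surjective, so Theorem \ref{TheoremScroll} and Corollary \ref{CorCone} apply.
\end{proof}

Corollary \ref{CorLinear} applies to the tangent and higher osculating developables of any projective curve. It also applies to the dual hypersurface of any nondegenerate curve in $\PP^N$, $N\ge3$, since the hyperplanes containing a given tangent line form an $(N-2)$-plane. For the rational normal curve, this hypersurface is the discriminant of binary forms of degree $N$.

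\begin{Corollary} Suppose that $\mathcal O_{Z,z}$ is as in Theorem \ref{TheoremScroll} and is Gorenstein. Then the $F$-signatures of its reductions converge.
\end{Corollary}

\begin{proof} Let $J$ be generated by a system of parameters in $m_z^2$, and let $J'=J:m_z$. For generic reductions with $p\gg0$, the local ring is Gorenstein, $J_k$ is a parameter ideal and $J'_k=J_k:m_z$. The $F$-signature is then $\eHK(J_k)-\eHK(J'_k)$, by the proof of Theorem 11 of Huneke and Leuschke \cite{HL}. Both terms converge by Theorem \ref{TheoremScroll}.
\end{proof}

\end{document}
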